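\documentclass[12pt,reqno]{amsart}
\usepackage[a4paper,margin=2.2cm]{geometry}
\usepackage{amssymb}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb Q}\newcommand{\Z}{\mathbb Z}\newcommand{\C}{\mathbb C}
\newcommand{\bL}{\mathbb L}\newcommand{\bD}{\mathbb D}
\newcommand{\M}{\mathcal M}\newcommand{\MM}{\mathfrak M}
\newcommand{\cD}{\mathcal D}\newcommand{\cP}{\mathcal P}\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}\newcommand{\cV}{\mathcal V}
\newcommand{\bd}{\mathbf d}\newcommand{\be}{\mathbf e}\newcommand{\bfm}{\mathbf m}
\newcommand{\bla}{{\boldsymbol\lambda}}\newcommand{\ft}{\mathfrak t}
\newcommand{\eps}{\varepsilon}\newcommand{\fl}[1]{\lfloor#1\rfloor}
\DeclareMathOperator{\IC}{IC}\DeclareMathOperator{\IH}{IH}\DeclareMathOperator{\DT}{DT}
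\DeclareMathOperator{\MHM}{MHM}\DeclareMathOperator{\Exp}{Exp}\DeclareMathOperator{\Log}{Log}
\DeclareMathOperator{\Sym}{Sym}\DeclareMathOperator{\codim}{codim}\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Aut}{Aut}\DeclareMathOperator{\Ext}{Ext}\DeclareMathOperator{\Gr}{Gr}

\begin{document}
\title[Beyond the middle perversity]{Intersection cohomology of moduli spaces of vector bundles beyond the middle perversity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Mozgovoy and Reineke proved that the Donaldson--Thomas invariants of a curve are the Hodge--Deligne polynomials of the middle intersection cohomology of its moduli spaces of semistable bundles.
We extend this theorem to other perversities.
Changing the quadratic twist in the definition of the invariants changes the slope of the perversity, and this gives a closed formula for a family of linear perversities, running from the compactly supported cohomology of the stable locus to its ordinary cohomology.
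We also treat the concave perversities below the middle one that are built from these slopes, and their complements.
For arbitrary perversities, we show that the corresponding problem for intersection complexes contains the computation of $h^0$ for every line bundle on $\overline M_{0,k}$.
\end{abstract}
\maketitle

\section{Introduction}
Fix a smooth projective curve $C$ over $\C$ of genus $g\ge2$ and a slope $\mu=d_0/r_0$, written in lowest terms.
Let $\MM_n$ be the stack of semistable bundles of rank $nr_0$ and degree $nd_0$, let $\M_n$ be its moduli space, and let $\M_n^s\subseteq\M_n$ be the stable locus.
For $n\ge1$ we have
\[\dim\M_n=Nn^2+1,\qquad\text{where } N=(g-1)r_0^2 .\]
The variety $\M_1$ is smooth, and its Betti numbers are classical \cite{HN,AB}.
For $n\ge2$ the space $\M_n$ is in general singular.
Its intersection cohomology was found by Kirwan \cite{Kir} in rank two.
In arbitrary rank, Mozgovoy and Reineke \cite{MR} and, independently, Meinhardt \cite{Mei} expressed it through Donaldson--Thomas (DT) invariants, building on the case of quivers \cite{MeR}.
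Another approach in degree zero appears in \cite{FST}.
The result was lifted to an isomorphism of complexes, and extended to principal bundles, in \cite{BDIKP}.
All these computations concern the middle perversity.

\medskip
In this paper we show that the formula of \cite{MR} is the central member of a family of formulas, indexed by the slope of the perversity.
We regard a perversity as an integer valued function $p(c)$ of the complex codimension $c\ge1$ of a Luna stratum.
It defines a complex of mixed Hodge modules $\IC_p$ on $\M_n$ extending $\Q_{\M_n^s}$ (see \S\ref{sec:IC}), with cohomology $\IH^*_p(\M_n)$.
Consider the linear perversities
\[p_h(c)=\fl{hc/N}-1,\qquad h=0,1,\dots,2N .\]
Then $p_N$ is the middle perversity, while $\IH^*_{p_0}(\M_n)=H^*_c(\M^s_n)$ and $\IH^*_{p_{2N}}(\M_n)=H^*(\M^s_n)$.
For $0<h<2N$, the function $p_h$ agrees with a Goresky--MacPherson perversity \cite{GM} on all codimensions that occur.

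More precisely, let $E(-)$ denote the Hodge--Deligne polynomial in the variables $u,v$, and put $\bL=uv$, $\bL^{1/2}=-(uv)^{1/2}$.
The rational functions $E(\MM_n)$ are known explicitly, by the work of Zagier and Laumon--Rapoport (the formula is recalled in \cite{MR}).
We define twisted DT invariants by
\begin{equation}\label{eq:DT}
\sum_{n\ge1}\DT^{(h)}_nt^n=(\bL^{1/2}-\bL^{-1/2})\Log\Big(\sum_{n\ge0}\bL^{-hn^2/2}E(\MM_n)t^n\Big),
\end{equation}
where $\Log$ is the plethystic logarithm.
The usual invariants correspond to $h=N$.
Kontsevich and Soibelman \cite{KoS} studied such changes of the twist as a formal operation on generating series.
Here it acquires a geometric meaning.

\begin{theorem}[See Theorem \ref{th:linear}]\label{main1}
For all $n\ge1$ and all integers $N\le h\le2N$, we have
\begin{align*}
E(\IH^*_{p_h}(\M_n))&=\bL^{(hn^2+1)/2}\DT^{(h)}_n,\\
E(\IH^*_{p_{2N-h}}(\M_n))(u,v)&=(uv)^{Nn^2+1}E(\IH^*_{p_h}(\M_n))(u^{-1},v^{-1}).
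\end{align*}
Both identities lift to the Grothendieck group of mixed Hodge modules on $\M_n$.
\end{theorem}

The case $h=N$ is the result of \cite[Theorems 1.1, 1.2]{MR}, and it is used in our proof.
The two endpoints concern the stable locus, for which a plethystic formula in the quiver setting was given in \cite{MR2}.
The theorem follows from a description of the stalks.

\begin{theorem}[See Theorem \ref{th:local}]\label{main2}
Let $V=\bigoplus_iV_i^{m_i}$, where the $V_i$ are distinct stable bundles of slope $\mu$ and ranks $n_ir_0$.
For $1\le h\le N$, the stalk of $\IC_{p_h}$ at $V$ is the middle intersection cohomology of the moduli space of semisimple representations, of dimension vector $(m_i)$, of the quiver with $\delta_{ij}+hn_in_j$ arrows from $i$ to $j$.
\end{theorem}

Thus, for $\mu\in\Z$, the perversity $p_h$ in genus $g$ has the same stalks as the middle perversity in genus $h+1$.
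The method also applies to perversities that are not linear.

\begin{theorem}[See Theorems \ref{th:trunc} and \ref{th:concave}]\label{main3}
Let $\varphi\ge0$ be a concave piecewise linear function on $[0,\infty)$ with slopes in $\{0,\frac1N,\dots,\frac{N-1}N\}$, and let $p(c)=\min(c-1,\fl{\varphi(c)})$.
Then the stalks of $\IC_p$ are pure and concentrated in even degrees.
The class $[\IC_p]$ is obtained from the middle one by the $N$ explicit truncations \eqref{eq:concave}.
This expresses $E(\IH^*_p(\M_n))$, and its analogue for the complementary perversity, through $E(\MM_1),\dots,E(\MM_n)$.
\end{theorem}

One would like such a theorem for every perversity.
However, the statement about stalks already fails for the linear perversity $\fl{c/3N}$ (Example \ref{ex:odd}).
Moreover, a formula for all the classes $[\IC_p]$ would have to solve a problem of a different nature.

\begin{theorem}[See Theorem \ref{th:univ}]\label{main4}
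Let $\cL$ be a line bundle on $\overline M_{0,k+1}$, where $k\ge3$.
If $g$ is large enough, then $h^0(\overline M_{0,k+1},\cL)$ is a coefficient of the Hodge--Deligne polynomial of a stalk of $\IC_p$, for some Goresky--MacPherson perversity $p$ and some moduli space of bundles of degree zero on $C$.
\end{theorem}

Such a formula would therefore describe the effective cones of the spaces $\overline M_{0,k}$, whose closures are not polyhedral for $k\ge10$ \cite{CLTU}.
We do not obtain one.
Note also that $\IH^*_p(\M_n)$ need not be pure when $p$ is not the middle perversity.
We determine its Hodge--Deligne polynomial, but not its individual Betti numbers.

\medskip
The proofs take place on the quiver moduli spaces that model $\M_n$ \'etale locally.
Deleting arrows from the $\Ext$-quiver gives a closed subvariety of the local model.
We show that restriction to it transforms the perversity of slope $h/N$ into the middle perversity (Theorem \ref{th:exact}).
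This rests on the dimension estimate behind the virtual smallness results of \cite{MeR,MR}.
After restriction our complexes become pure, so that the theorems of Efimov \cite{Ef} and Davison--Meinhardt \cite{DM} apply.
The idea of placing an intersection complex inside equivariant cohomology, and of describing it there by degree bounds, is due to Kiem and Woolf \cite{Kiem,KW}.

\section{Perversities and local models}

\subsection{Intersection complexes}\label{sec:IC}
All functors are derived.
For a real number $a$, we write $F\in D^{\le a}$ (and similarly $D^{\ge a}$, $D^{>a}$) if the \emph{ordinary} cohomology sheaves $\cH^jF$ of the underlying complex vanish outside the indicated range.
We often use the following standard fact.
If $Z$ is locally closed of codimension at least $e$ in a smooth variety or stack, and $F$ has locally constant cohomology sheaves, then
\begin{equation}\label{eq:codim}
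F\in D^{\ge a}\ \Longrightarrow\ i_Z^!F\in D^{\ge a+2e}.
\end{equation}

Let $X$ be an irreducible variety, stratified by smooth connected subvarieties $i_S:S\to X$ of codimension $c(S)$.
Assume that the stratification is \'etale locally a product along each stratum.
Let $\cD(X)\subseteq D^b\MHM(X)$ consist of the objects with locally constant cohomology sheaves on the strata (see \cite{Sa} for mixed Hodge modules).
On a single stratum, ordinary truncation of such objects is a shift of the standard truncation.
By gluing \cite[\S1.4, \S2.1]{BBD}, any integer valued function $f$ on the set of strata defines a bounded t-structure on $\cD(X)$, whose two halves are given by
\[i_S^*F\in D^{\le f(S)}\ \text{ for all }S,\qquad\qquad i_S^!F\in D^{\ge f(S)}\ \text{ for all }S.\]
Its heart has finite length.
The simple objects are the intermediate extensions of shifted irreducible polarizable variations of Hodge structure on the strata.
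An intermediate extension from $S$ is characterized by strictness of both inequalities on all other strata.

For a perversity $p$, the object $\IC_p\in\cD(X)$ is the unique extension of the constant sheaf $\Q$ on the open stratum that satisfies
\begin{equation}\label{eq:axioms}
i_S^*\IC_p\in D^{\le p(c(S))},\qquad i_S^!\IC_p\in D^{\ge p(c(S))+2}
\end{equation}
on all other strata.
We write $I$ for the middle complex, where $p(c)=c-1$.
It is pure of weight zero.
With $\bL=\Q(-1)[-2]$, Verdier duality gives
\begin{equation}\label{eq:dual}
\bD\IC_p\simeq\bL^{-\dim X}\IC_{p^*},\qquad p^*(c)=2c-2-p(c).
\end{equation}
All these constructions commute with \'etale pullback.

\subsection{Luna strata}
The \emph{size} of a bundle of slope $\mu$ is its rank divided by $r_0$.
A point $V=\bigoplus_{i=1}^kV_i^{m_i}$ of $\M_n$, with distinct stable summands $V_i$ of sizes $n_i$, has \emph{type} $\tau=\{(n_i,m_i)\}_i$.
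The points of type $\tau$ form the Luna stratum $S_\tau$.
Ordering the summands gives an \'etale Galois cover $\tilde S_\tau\to S_\tau$, with $\tilde S_\tau$ open in $\prod_i\M^s_{n_i}$.
Its group $\Gamma_\tau$ consists of the permutations of $\{1,\dots,k\}$ that preserve the pairs $(n_i,m_i)$.

Given positive integers $n_1,\dots,n_k$ and $h$, let $Q_h$ be the quiver with vertices $1,\dots,k$ and $\delta_{ij}+hn_in_j$ arrows from $i$ to $j$.
The size of a dimension vector $\bd$ is $|\bd|=\sum_id_in_i$.
The Euler form of $Q_h$ is $\chi(\bd,\be)=-h|\bd||\be|$.
Let $R_h(\bd)$ be the space of representations, let $G_\bd=\prod_i\GL_{d_i}$, and consider
\[q:[R_h(\bd)/G_\bd]\to Y_h(\bd)=R_h(\bd)/\!/G_\bd .\]
We omit $\bd$ when it is clear.
By \cite{LP}, for every $\bd\ne0$ the locus $Y_h^s(\bd)$ of simple representations is nonempty, of dimension $h|\bd|^2+1$.
The Luna strata of $Y_h(\bd)$ are indexed by the multisets $\{(\bd_a,l_a)\}_a$ with $\sum_al_a\bd_a=\bd$, which record dimension vectors and multiplicities of simple summands.
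Each stratum has a finite \'etale cover by a nonempty open subset of $\prod_aY_h^s(\bd_a)$.

We have $\dim\Ext^1(V_i,V_j)=\delta_{ij}+Nn_in_j$.
By Luna's slice theorem (see \cite{Las,AHR}), the pointed varieties $(\M_n,V)$ and $(Y_N(\bfm),0)$ have a common \'etale neighbourhood, over which the stacks $\MM_n$ and $[R_N(\bfm)/G_\bfm]$ become isomorphic.
Comparing stabilizers, and their action on a fibre of the bundle, shows that the stratum $\{(\bd_a,l_a)\}$ corresponds to bundles of type $\{(|\bd_a|,l_a)\}$.
In the same way, $Y_h$ is modelled at each of its points on another space of the form $Y_h$.
Hence \S\ref{sec:IC} applies to all these varieties.

For $1\le h\le h'$, choose an inclusion $Q_h\subseteq Q_{h'}$.
Extending representations by zero and forgetting arrows give maps
\[\iota:Y_h\to Y_{h'},\qquad\rho:Y_{h'}\to Y_h,\qquad\rho\iota=\mathrm{id}.\]
Each stratum of $Y_{h'}$ meets $Y_h$ in the stratum with the same index.

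\begin{lemma}\label{lm:contr}
If $F$ is a bounded below complex on $Y_{h'}$ with locally constant cohomology on the strata, then $\rho_*F\to\iota^*F$ is an isomorphism.
In particular, $\iota^*:\cD(Y_{h'})\to\cD(Y_h)$ preserves purity of weight zero.
\end{lemma}
\begin{proof}
Scaling the arrows outside $Q_h$ preserves the strata.
For this action, $Y_{h'}$ is a closed invariant subvariety of some $Y_h\times\C^m$, with positive weights on $\C^m$, and $\iota$ is the zero section.
The first claim is then the contraction lemma for conic sheaves \cite[Prop.~3.7.5]{KS}.
The second follows, since $\iota^*$ does not raise weights and $\rho_*$ does not lower them.
\end{proof}

The next estimate is due to Meinhardt and Reineke \cite{MeR}.

\begin{lemma}\label{lm:fibre}
Let $y\in Y_h(\bd)$ have distinct simple summands of sizes $s_i$ and multiplicities $l_i$.
Then
\[2\codim q^{-1}(y)\ge h|\bd|^2+\sum\nolimits_il_i(hs_i^2+2).\]
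\end{lemma}
\begin{proof}
Choose an ordering of the $\ell=\sum_il_i$ simple factors, with sizes $t_1,\dots,t_\ell$.
The stack of filtered representations with these successive quotients has dimension $h\sum_{a<b}t_at_b-\ell$.
These finitely many stacks map representably to $q^{-1}(y)$ and cover it.
The ambient stack has dimension $h|\bd|^2$, and $2\sum_{a<b}t_at_b=|\bd|^2-\sum_at_a^2$.
\end{proof}

\subsection{Cohomology of the stacks}
Let $K$ be the direct image of the constant sheaf under $\MM_n\to\M_n$.
On $Y_h$ we put $K_h=q_*\Q$ and write $I_h$ for the middle intersection complex.
We use $K$ and $K_h$ only as complexes of sheaves.
By contraction, their stalks at a point $y$ are $H^*(B\Aut y)$.
Inner automorphisms act trivially on $H^*(BG_\bfm)$.
Hence $\cH^jK|_{S_\tau}$ is the local system attached to the permutation action of $\Gamma_\tau$ on $H^j(BG_\bfm)$.
Since $R_{h'}\to R_h$ is a vector bundle, we also have
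\begin{equation}\label{eq:K}
\iota^*K_{h'}\simeq\rho_*K_{h'}\simeq K_h .
\end{equation}

Base change and \eqref{eq:codim} give
\begin{equation}\label{eq:costalk}
i_y^!K_h\in D^{\ge2\codim q^{-1}(y)}.
\end{equation}
For $y\in S$ we have $i_y^!=i_y^*i_S^![-2\dim S]$ on the complexes considered.
So Lemma \ref{lm:fibre} implies that $i_S^!K_h\in D^{\ge c(S)+1}$ on every non-open stratum, where we also have $i_S^*I_h\in D^{\le c(S)-1}$.
Therefore the unit $\Q\to K_h$ over the open stratum extends uniquely to a map $I_h\to K_h$, which we call \emph{canonical}.
Similarly there is a canonical map $I\to K$ on $\M_n$, compatible with the local models.
Let
\[P_h(\bd)\subseteq H^*(BG_\bd)\]
be the image of the stalk $(I_h)_0=H^*(Y_h(\bd),I_h)$.

The direct sum maps $\oplus$ between our moduli spaces are finite.
They define the convolution $F*F'=\oplus_*(F\boxtimes F')$.
The following is \cite[Theorem 1.1]{Ef} together with \cite[Theorems A, C]{DM} for the zero potential; see also \cite{BDIKP}.

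\begin{theorem}\label{th:DM}
Let $h\ge1$.
\begin{enumerate}
\item The complex $K_h(\bd)$ is a direct sum of shifts of direct summands of convolutions $I_h(\bd_1)*\dots*I_h(\bd_l)$ with $\sum_a\bd_a=\bd$.
The canonical map $I_h\to K_h$ is split injective and respects the Hodge structures on the stalks at $0$.
\item The cohomological Hall algebra $\bigoplus_\bd H^*(BG_\bd)[h|\bd|^2]$ of $Q_h$ is the free graded commutative algebra generated by $\bigoplus_{\bd\ne0}P_h(\bd)[h|\bd|^2]\otimes\Q[z]$.
Here $z$ has degree $2$ and acts on $H^*(BG_\bd)$ as the sum of all Chern roots.
\end{enumerate}
\end{theorem}

The sign twist of the product used in these references is not needed here, because $\chi(\bd,\be)+\chi(\bd,\bd)\chi(\be,\be)$ is always even.

\section{Restriction to smaller quivers}

\subsection{Phases}
Fix $1\le h\le N$ and $0<\eps\le1$.
Let $X$ be one of $\M_n$, $Y_N(\bd)$, $Y_h(\bd)$, where $|\bd|=n$.
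We call stable bundles simple.
For a point $y$ of a stratum $S$, whose distinct simple summands have sizes $s_i$, put
\[\nu=hn^2+\eps,\qquad\delta(y)=\sum\nolimits_i(hs_i^2+\eps),\qquad\delta^\vee(y)=2\dim S-\delta(y),\qquad\kappa_\eps(S)=\nu-\delta(y).\]
We need two values of $\eps$.
The integer $\kappa_1(S)$ is the codimension of the corresponding stratum of $Y_h$.
On $\M_n$ and on $Y_N$, we have $\kappa_{h/N}(S)=hc(S)/N$.
Note that $\kappa_1\le\kappa_\eps$.

Both $\delta$ and $\delta^\vee$ are sums of positive numbers over the distinct simple summands of $y$.
Hence they are subadditive under direct sums, and strictly so when the two terms have a common summand.
On $Y_h$ we have $\delta^\vee(y)=\sum_i(hs_i^2+2-\eps)$, so Lemma \ref{lm:fibre} gives
\begin{equation}\label{eq:small}
2\codim q^{-1}(y)\ge\nu+\delta^\vee(y),\quad\text{with strict inequality unless $y$ is simple.}
\end{equation}

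For a real number $b$, define classes of complexes with locally constant cohomology on the strata:
\begin{align*}
F\in\cP^{\le b}&\iff i_S^*F\in D^{\le b+\kappa_\eps(S)}\ \ \forall S\iff i_y^*F\in D^{\le b+\nu-\delta(y)}\ \ \forall y,\\
F\in\cP^{\ge b}&\iff i_S^!F\in D^{\ge b+\kappa_\eps(S)}\ \ \forall S\iff i_y^!F\in D^{\ge b+\nu+\delta^\vee(y)}\ \ \forall y.
\end{align*}
Define $\cP^{>b}$ in the same way, with strict inequalities.
Then $\cP^{\le b}$ and $\cP^{>b}$ are the parts of degrees $\le0$ and $\ge1$ of the t-structure attached to $\fl{\kappa_\eps+b}$.
We say that $F$ has \emph{phase} $b$ if it lies in $\cP^{\le b}\cap\cP^{\ge b}$.

\begin{lemma}\label{lm:conv}
Let $F_1,\dots,F_l$ have phase $0$, and let $S$ be the dense stratum in the image of the direct sum map.
Then $F_1*\dots*F_l$ has phase $-\kappa_\eps(S)$.
If the inequalities for all $F_a$ are strict at non-simple points, then those for the convolution are strict outside $S$.
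\end{lemma}
\begin{proof}
The stalk of the convolution at $y$ is the direct sum, over the decompositions $y=\bigoplus_ay_a$, of the tensor products of the stalks $i_{y_a}^*F_a$.
The same holds for costalks.
The stalk therefore has degrees at most $\sum_a(\nu_a-\delta(y_a))\le\sum_a\nu_a-\delta(y)$.
The costalk has degrees at least $\sum_a(\nu_a+\delta^\vee(y_a))\ge\sum_a\nu_a+\delta^\vee(y)$.
We have $\sum_a\nu_a=\nu-\kappa_\eps(S)$, which proves the first claim.
If $y\notin S$, then in each decomposition some $y_a$ is not simple, or two of them coincide.
This proves the second claim.
\end{proof}

\begin{lemma}\label{lm:phase}
Let $A$ be a direct summand of $K_h$ which is a shifted middle perversity intermediate extension of a nonzero local system on a stratum $S$.
Let $j$ be the degree of $A|_S$.
Then $A$ has phase $j-\kappa_\eps(S)$, and this number is positive if $S$ is not open.
\end{lemma}
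\begin{proof}
By \eqref{eq:costalk} and \eqref{eq:small} we have $K_h\in\cP^{\ge0}$, with strict inequalities on non-open strata.
This gives the positivity.
It also shows that the summand $I_h$ lies in $\cP^{\ge0}$.
As $\kappa_1\le\kappa_\eps$, we have $I_h\in\cP^{\le0}$ as well.
By Theorem \ref{th:DM}(1), every simple summand of $A$ is a summand of a shifted convolution of complexes $I_h$.
It therefore has a phase, by Lemma \ref{lm:conv}.
The two inequalities on $S$ determine this phase.
\end{proof}

\subsection{Exactness}

\begin{theorem}\label{th:exact}
For $\iota:Y_h\to Y_N$ and all $\eps$ and $b$, the functor $\iota^*$ preserves $\cP^{\le b}$ and $\cP^{>b}$.
\end{theorem}
\begin{proof}
The claim for $\cP^{\le b}$ is immediate.
Let $F\in\cP^{>b}$, let $y\in Y_h$, and put $Z=\rho^{-1}(y)$.
In this proof, $\delta^\vee$ is always computed on the spaces $Y_h$.
By Lemma \ref{lm:contr} and base change,
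\[i_y^!\iota^*F\simeq i_y^!\rho_*F\simeq R\Gamma(Z,i_Z^!F).\]
This is an iterated extension of the complexes $R\Gamma(Z\cap S,i^!_{Z\cap S}F)$, where $S$ runs over the strata of $Y_N$.

Let $S$ have index $\{(\bd_a,l_a)\}$.
In the cover $\tilde S\subseteq\prod_aY^s_N(\bd_a)$, the preimage of $Z$ lies in the union of the sets $\prod_a\rho^{-1}(y_a)$, taken over the finitely many tuples $y_a\in Y_h(\bd_a)$ with $\bigoplus_ay_a^{l_a}=y$.
The preimage of $\rho^{-1}(y_a)$ in $R_N(\bd_a)$ is the product of a vector space with the fibre of $R_h(\bd_a)\to Y_h(\bd_a)$ over $y_a$.
The quotient map of $R_N(\bd_a)$ is smooth and surjective over the simple locus.
Hence $\rho^{-1}(y_a)\cap Y_N^s(\bd_a)$ has codimension at least $\codim q^{-1}(y_a)$.
By \eqref{eq:small} and subadditivity,
\[2\codim_S(Z\cap S)\ge\min_{(y_a)}\sum\nolimits_a\big(h|\bd_a|^2+\eps+\delta^\vee(y_a)\big)\ge\nu-\kappa_\eps(S)+\delta^\vee(y).\]
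Since $i_S^!F\in D^{>b+\kappa_\eps(S)}$, we obtain $i^!_{Z\cap S}F\in D^{>b+\nu+\delta^\vee(y)}$ from \eqref{eq:codim}.
The same bound then holds for $i_y^!\iota^*F$.
\end{proof}

\subsection{Truncations}\label{sec:trunc}
Choose $b_0,\dots,b_{N-1}\in[0,\infty]$ and define
\[p^{(N)}(c)=c-1,\qquad p^{(h)}(c)=\min\big(p^{(h+1)}(c),\fl{hc/N+b_h}\big),\qquad F_h=\IC_{p^{(h)}}.\]
Every perversity of Theorem \ref{main3} has the form $p^{(0)}$.
We consider $F_h$ both on $\M_n$ and on the spaces $Y_N$.
Let $\tau_h$ be the truncation $\tau_{\le0}$ for the t-structure attached to $\fl{hc(S)/N+b_h}$.
If $b_h=\infty$, let $\tau_h$ be the identity.

\begin{theorem}\label{th:trunc}
Let $0\le h<N$.
\begin{enumerate}
\item We have $F_h\simeq\tau_hF_{h+1}$, and the map $F_h\to F_{h+1}$ is injective on cohomology sheaves.
The stalks of $F_h$ vanish in odd degrees and have Hodge type $(j,j)$ in degree $2j$.
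\item Let $h\ge1$, and let $C_h$ be the cone of this map on $Y_N$.
Then $F_h|_{Y_h}$ and $C_h|_{Y_h}$ are pure of weight zero, and their underlying complexes are direct summands of $K_h$.
For $\eps=h/N$, the simple summands of the first have phases $\le b_h$, and those of the second have phases $>b_h$.
\end{enumerate}
\end{theorem}
\begin{proof}
It suffices to work on the local models $Y_N$.
We use descending induction on $h$.
Consider the truncation triangle $F'\to F_{h+1}\to F''\to$, where $F'=\tau_hF_{h+1}$.

Let $h\ge1$.
The complex $F_{h+1}|_{Y_{h+1}}$ is pure of weight zero and is a summand of $K_{h+1}$.
This holds by induction, or by Theorem \ref{th:DM} if $h+1=N$.
By Lemma \ref{lm:contr} and \eqref{eq:K}, the complex $F_{h+1}|_{Y_h}$ is pure of weight zero and is a summand of $K_h$.
By the decomposition theorem, it is a direct sum of shifted simple Hodge modules.
Each of these has a phase for $\eps=h/N$, by Lemma \ref{lm:phase}.
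By Theorem \ref{th:exact}, our triangle restricts on $Y_h$ to the truncation triangle for $(\cP^{\le b_h},\cP^{>b_h})$.
The restricted triangle therefore splits.
Its first term is the sum of the summands of phase $\le b_h$, and its third term is the sum of the others.

Every stratum is connected and meets $Y_h$, so $F'\to F_{h+1}$ is injective on cohomology sheaves.
This injectivity also holds for $h=0$, because $\tau_0$ is the ordinary truncation.

It follows that $F'$ satisfies the first condition of \eqref{eq:axioms} for $p^{(h)}$.
It satisfies the second one because both $F_{h+1}$ and $F''[-1]$ do.
On the open stratum we have $F'=\Q$, since $b_h\ge0$.
Hence $F'\simeq F_h$.
Finally, the stalks of $F_h$ embed in those of $I_N$, and these embed in $H^*(B\Aut y)$ as Hodge structures by Theorem \ref{th:DM}(1).
\end{proof}

For $0\le h\le2N$, we write $B^h_n$ for the complex $\IC_{p_h}$ on $\M_n$.
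Thus $B^0_n=j_!\Q$, $B^N_n=I$ and $B_n^{2N}=j_*\Q$, where $j:\M^s_n\to\M_n$ is the inclusion.

\begin{theorem}[cf.\ Theorem \ref{main2}]\label{th:local}
\mbox{}
\begin{enumerate}
\item For $1\le h\le N$, the sheaf $\cH^*B^h_n|_{S_\tau}$ is the graded local system attached to the $\Gamma_\tau$-submodule $P_h(\bfm)\subseteq H^*(BG_\bfm)$.
Its part of degree $2j$ has type $(j,j)$.
\item For $1\le h<N$ and every non-open stratum $S$, we have
\[i_S^*B^h_n\in D^{\le\kappa_1(S)-1},\qquad i_S^!B_n^h\in D^{\ge\fl{hc(S)/N}+2}.\]
\item For $0\le h\le2N$, we have $\bD B^h_n\simeq\bL^{-(Nn^2+1)}B_n^{2N-h}$.
\end{enumerate}
\end{theorem}
\begin{proof}
For $h=N$, claim (1) follows from Theorem \ref{th:DM}(1).
Let $1\le h<N$.
Take $b_h=0$ and all other $b_i=\infty$, so that $p^{(h)}(c)=\fl{hc/N}$.
By Theorem \ref{th:trunc}(2) and Lemma \ref{lm:phase}, all simple summands of $F_h|_{Y_h}$ have full support.
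This complex is $\Q$ on the open stratum, hence
\[F_h|_{Y_h}\simeq I_h .\]
Thus, on a non-open stratum, the stalks of $F_h$ have degrees at most $\kappa_1(S)-1\le\fl{hc(S)/N}-1$.
By \eqref{eq:axioms} we conclude that
\begin{equation}\label{eq:band}
F_h\simeq\IC_p\qquad\text{whenever}\quad\fl{hc/N}-1\le p(c)\le\fl{hc/N}.
\end{equation}
In particular $F_h\simeq B^h_n$ on $\M_n$, which proves (2).

The composition $B^h_n\to I\to K$ is injective on cohomology sheaves.
On a local model, it restricts by \eqref{eq:K} to a map $I_h\to K_h$.
This map is the unit over the open stratum, so it is the canonical one.
Its image at the origin is $P_h(\bfm)$, which proves (1).

For (3), we may assume that $0<h<N$.
Then $p_{2N-h}^*(c)=\lceil hc/N\rceil-1$ lies in the range \eqref{eq:band}, and we apply \eqref{eq:dual}.
\end{proof}

\section{DT invariants}

\subsection{Grothendieck groups}
Following \cite[\S3]{MR}, we work in
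\[\mathbf K=\prod_{n\ge0}K(\MHM(\M_n))\otimes_{\Z[\bL^{\pm1}]}\Lambda,\qquad\Lambda=\Z[\bL^{\pm1/2},(1-\bL^i)^{-1}:i\ge1].\]
Convolution and Schur functors make $\mathbf K$ a $\lambda$-ring.
The class $\bL^{1/2}$ behaves as a line placed in cohomological degree $1$.
Duality $\bD$ commutes with convolution and Schur functors, and it inverts $\bL^{1/2}$.
Taking cohomology and then the Hodge--Deligne polynomial defines a $\lambda$-ring homomorphism $\mathbf K\to\Q(u^{1/2},v^{1/2})[[t]]$.
Let $[\MM_n]\in\mathbf K$ be the class of the compactly supported direct image of $\Q$ under $\MM_n\to\M_n$, as defined in \cite{MR}.
It maps to $E(\MM_n)t^n$.
In our notation, \cite[Theorem 1.2]{MR} reads
\begin{equation}\label{eq:MR}
\sum_{n\ge0}\bL^{-Nn^2/2}[\MM_n]=\Exp\Big(\sum_{n\ge1}\frac{\bL^{-Nn^2/2}[B^N_n]}{\bL-1}\Big).
\end{equation}

\subsection{Linear perversities}
We regard a representation of $\Gamma_\tau$ as a variation of type $(0,0)$ on $S_\tau$.
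Put $A_0=1$ and
\[A_n=\sum_{S_\tau\subseteq\M_n}\ \sum_{j\ge0}\bL^j\,[i_{S_\tau!}H^{2j}(BG_\bfm)].\]
The algebra $H^*(BG_\bfm)$ is finite over its ring of $\Gamma_\tau$-invariants.
Hence the graded multiplicity of each irreducible representation is the expansion of an element of $\Lambda$, and $A_n\in\mathbf K$.

\begin{lemma}\label{lm:A}
For every $0\le h\le N$, we have
\begin{equation}\label{eq:A}
\sum_{n\ge0}\bL^{-hn^2/2}A_n=\Exp\Big(\sum_{n\ge1}\frac{\bL^{-hn^2/2}[B^h_n]}{1-\bL}\Big).
\end{equation}
\end{lemma}
\begin{proof}
It suffices to compare the restrictions to a stratum $S_\tau$, and we may expand them as Laurent series in $\bL^{1/2}$.
The right side is represented by
\[\Sym\Big(\bigoplus\nolimits_{n\ge1}\bL^{-hn^2/2}B^h_n\otimes\Q[z]\Big),\qquad\Q[z]=\bigoplus\nolimits_{i\ge0}\bL^i .\]
By Theorem \ref{th:local}(1), the stalks of this complex are Tate, with weight equal to the degree.
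The same is clear for $h=0$.
So we only need to identify the graded local system.

Decompositions of $V\in S_\tau$ into direct sums correspond to decompositions of the vector $\bfm$.
For $h\ge1$, Theorem \ref{th:local}(1) shows that our local system is constant on $\tilde S_\tau$.
Its fibre is the component of dimension vector $\bfm$ in
\[\Sym\Big(\bigoplus\nolimits_{\bd\ne0}P_h(\bd)[h|\bd|^2]\otimes\Q[z]\Big),\]
and $\Gamma_\tau$ acts by relabelling the vertices.
By Theorem \ref{th:DM}(2), the Hall product identifies this fibre with $H^*(BG_\bfm)[hn^2]$.
Each element of $\Gamma_\tau$ lifts to an automorphism of $Q_h$.
It therefore respects the Hall product, permutes the spaces $P_h(\bd)$, and commutes with $z$.
Thus the identification is $\Gamma_\tau$-equivariant, as required.

For $h=0$, the complex $B^0_n$ has stalk $\Q$ at stable points and zero elsewhere.
The fibre is then $\bigotimes_i\Sym^{m_i}\Q[z]=H^*(BG_\bfm)$, again equivariantly.
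\end{proof}

\begin{theorem}[cf.\ Theorem \ref{main1}]\label{th:linear}
For every integer $N\le h\le2N$, we have in $\mathbf K$
\[\sum_{n\ge0}\bL^{-hn^2/2}[\MM_n]=\Exp\Big(\sum_{n\ge1}\frac{\bL^{-hn^2/2}[B^h_n]}{\bL-1}\Big).\]
\end{theorem}
\begin{proof}
Apply $\bD$ to \eqref{eq:A}, with $2N-h$ in place of $h$.
By Theorem \ref{th:local}(3), we obtain the required formula with $\bL^{Nn^2}\bD A_n$ in place of $[\MM_n]$.
This class does not depend on $h$.
Comparing the case $h=N$ with \eqref{eq:MR} shows that it equals $[\MM_n]$.
\end{proof}

Taking Hodge--Deligne polynomials and comparing with \eqref{eq:DT}, we obtain the first formula of Theorem \ref{main1}.
The second follows from Theorem \ref{th:local}(3), since $\M_n$ is projective.

\begin{example}
Let $n=2$ and $J(u,v)=E(\M_1)$.
Comparing \eqref{eq:A} for $h$ and for $0$, we find that for $0\le h\le N$
\[E(\IH^*_{p_h}(\M_2))=E(\M^s_2)+\frac12\sum_{j=0}^{h-1}(uv)^j\big(J(u,v)^2+(-1)^jJ(u^2,v^2)\big).\]
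\end{example}

\subsection{Concave perversities}
Let $\bla=(\lambda_s)_{s\ge1}$ be a sequence of partitions with $\sum_ss|\lambda_s|=n$.
For $0\le h\le N$, let $B^h_\bla$ be the convolution, over all $s$, of the Schur functors $\lambda_s$ applied to $B^h_s$.
Let $S_\bla\subseteq\M_n$ be the stratum of sums of pairwise distinct stable bundles, $|\lambda_s|$ of which have size $s$.
Its codimension is
\[c_\bla=Nn^2+1-\sum\nolimits_s|\lambda_s|(Ns^2+1).\]
The complex $B^h_\bla$ is supported on the closure of $S_\bla$.
On $S_\bla$ it is the irreducible local system $\cL_\bla$ given by the representation $\bla$ of $\prod_s\mathfrak S_{|\lambda_s|}$.

\begin{lemma}\label{lm:basis}
For fixed $n$ and $0\le h\le N$, the classes $\bL^j[B^h_\bla]$ with $j\in\Z$ are linearly independent over $\Z$.
Their span $W_n$ does not depend on $h$, and the changes of basis are computed by \eqref{eq:A}.
\end{lemma}
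\begin{proof}
Eliminating the classes $A_m$ from two instances of \eqref{eq:A} expresses each $[B^{h'}_{\bla'}]$ as a $\Lambda$-linear combination of the $[B^h_\bla]$.
For a stratum $S$, the group $K(\MHM(S))$ is free over $\Z[\bL^{\pm1}]$, and the classes $[\cL_\bla]$ with $S_\bla=S$ are part of a basis.
Restrict to the strata in order of decreasing dimension.
This shows successively that the coefficients of such a combination are unique and lie in $\Z[\bL^{\pm1}]$.
\end{proof}

For $b\in[0,\infty]$, define $T_{h,b}:W_n\to W_n$ by
\[T_{h,b}\big(\bL^j[B^h_\bla]\big)=\begin{cases}\bL^j[B^h_\bla]&\text{if }2j\le hc_\bla/N+b,\\0&\text{otherwise.}\end{cases}\]

\begin{theorem}[cf.\ Theorem \ref{main3}]\label{th:concave}
Let $p(c)$ be the minimum of $c-1$ and the numbers $\fl{hc/N+b_h}$ for $0\le h<N$, where $b_h\in[0,\infty]$.
Then, on $\M_n$,
\begin{equation}\label{eq:concave}
[\IC_p]=T_{0,b_0}T_{1,b_1}\cdots T_{N-1,b_{N-1}}[B^N_n].
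\end{equation}
\end{theorem}
\begin{proof}
In the notation of \S\ref{sec:trunc}, we show by descending induction that $[F_h]=T_{h,b_h}[F_{h+1}]\in W_n$.
Let $C_h$ be the cone of $F_h\to F_{h+1}$.
We use the t-structure on $\cD(\M_n)$ attached to $\kappa_1$ if $h\ge1$, and to the zero function if $h=0$.
Let $J(S,\cV)$ be its simple objects, shifted so that they restrict to the irreducible variation $\cV$ in degree zero on $S$.
Their classes are linearly independent.
Let $W^{\le}$ be the span of those classes for which $\cV$ has weight at most $hc(S)/N+b_h$, and let $W^>$ be the span of the others.

If $h\ge1$, then $B^h_\bla=J(S_\bla,\cL_\bla)$, by Theorem \ref{th:local}(2) and Lemma \ref{lm:conv} with $\eps=1$.
If $h=0$, then $B^0_\bla$ restricts to a variation of weight zero on every stratum.
In both cases, $T_{h,b_h}$ is the restriction to $W_n$ of the projection $W^\le\oplus W^>\to W^\le$.
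It remains to show that $[F_h]\in W^\le$ and $[C_h]\in W^>$.
For $h=0$ this follows from Theorem \ref{th:trunc}(1), since weights and degrees agree on stalks.

Let $h\ge1$.
Suppose that a shift of $J(S,\cV)$ is a composition factor of a cohomology object of $F_h$, and let $w$ be the weight of $\cV$.
Pass to the local model $Y_N$ at a point of $S$, and let $S_0$ be its closed stratum.
Apply the Jordan--H\"older theorem on the common \'etale neighbourhood.
It shows that a cohomology object of $F_h$ on $Y_N$ has a composition factor which is a shifted variation of weight $w$ on $S_0$.

By Theorem \ref{th:exact} with $\eps=1$, restriction to $Y_h$ is t-exact from our t-structure to a shift of the middle one.
Hence a variation of weight $w$ on $S_0\cap Y_h$ occurs in the perverse cohomology of $F_h|_{Y_h}$.
This complex is pure of weight zero, so it has a direct summand which is such a variation, placed in degree $w$.
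By Theorem \ref{th:trunc}(2), we have $w\le hc(S)/N+b_h$.
Thus $[F_h]\in W^\le$.
The same argument applied to $C_h$ gives $w>hc(S)/N+b_h$, so $[C_h]\in W^>$.
\end{proof}

The Hodge--Deligne polynomial of the cohomology of $B^0_\bla$ is a product of Schur functions in the polynomials $E(\IH^*_{p_0}(\M_s))$, which are given by Theorem \ref{main1}.
Together with \eqref{eq:dual}, this completes the proof of Theorem \ref{main3}.

\section{Arbitrary perversities}

\subsection{Toric models}
In this section $\mu=0$, so that $N=g-1$.
Consider the local model at a sum of $k$ distinct stable bundles of ranks $n_1,\dots,n_k$.
The loops contribute a vector space factor, which we drop.
What remains is
\[Y=R/\!/T,\qquad R=\bigoplus\nolimits_{i\ne j}\C^{Nn_in_j},\qquad T=(\C^*)^k/\C^*.\]
Put $\ft=\Q^k/\Q(1,\dots,1)$, so that $H^*(BT)=\Q[\ft]$.
The strata $S_\pi$ are indexed by the set partitions $\pi$ of $\{1,\dots,k\}$.
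The partition with one block gives the open stratum $U_0$, and the discrete partition gives the origin.
If $\pi$ has $|\pi|$ blocks, then
\[c(S_\pi)=2N\omega(\pi)-|\pi|+1,\]
where $\omega(\pi)$ is the sum of $n_in_j$ over the pairs $i<j$ lying in different blocks.

Let $R_\pi\subseteq R$ consist of the direct sums of simple representations supported on the blocks of $\pi$.
It is the complement of a closed subset of codimension at least $N$ in a linear subspace.
The stabilizer of its points is the torus $T_\pi$ corresponding to the subspace $\ft_\pi\subseteq\ft$ of vectors that are constant on the blocks.
We have $S_\pi=R_\pi/(T/T_\pi)$.
Let $\bar K$ be the direct image of $\Q$ under $[R/T]\to Y$.
On $S_\pi$ it agrees with the direct image from $[R_\pi/T]$, and its stalks there are $\Q[\ft_\pi]$.
As for $K_N$, we have $i_S^!\bar K\in D^{\ge c(S)+1}$ on non-open strata.

\begin{example}\label{ex:odd}
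Let $k=4$, $n_i=1$ and $p(c)=\fl{c/3N}$.
The partitions of shapes $(3,1)$, $(2,2)$, $(2,1,1)$, $(1,1,1,1)$ have codimensions $6N-1$, $8N-1$, $10N-2$, $12N-3$.
The values of $p$ are, respectively, $1$, $2$, either $2$ or $3$, and $3$.

Let $Z_i$ be the closure of the stratum of shape $(3,1)$ with singleton $\{i\}$.
It is a normal variety.
Evaluation at the images in $\ft$ of the standard basis vectors defines a triangle
\[F\to\tau_{\le3}\bar K\to\bigoplus\nolimits_{i=1}^4\Q_{Z_i}[-2]\to .\]
On $\cH^2$, the second map is bijective over the strata of shapes $(3,1)$ and $(2,1,1)$.
At the origin it is an injection $\Q^3\to\Q^4$.
On non-open strata, the costalks of $\tau_{\le3}\bar K$ have degrees at least $5$.
Those of $\Q_{Z_i}[-3]$ have degree $3$ on the dense stratum of $Z_i$, and degrees at least $5$ elsewhere, by normality.
Thus $F$ satisfies \eqref{eq:axioms}, and $\cH^3(\IC_p)_0=\Q$.
\end{example}

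\subsection{Polynomials with degree bounds}
For $f\in\Q[\ft]$, let $\deg_\pi f$ be the degree of $f(x+y)$ in the variable $y\in\ft_\pi$.
If $f$ is homogeneous of degree $m$, then $\deg_\pi f\le m-a$ means that $f$ vanishes to order at least $a$ along $\ft_\pi$.
Spaces of polynomials cut out by such bounds are familiar from power ideals \cite{AP}.
See \cite{RRT} for their relation to DT invariants, and \cite{CL} for a cohomological approach.

In the next lemma we allow the perversity in \eqref{eq:axioms} to be any function of the stratum.

\begin{lemma}\label{lm:poly}
Let $m\ge0$ and $N\ge m+2$.
Let $p(S_\pi)=2e(\pi)$ with integers $e(\pi)\ge0$, and let $U\subseteq Y\setminus\{0\}$ be a nonempty open union of strata.
For $j\le2m$, the group $H^j(U,\IC_p)$ has weights at most $j$.
Restriction to $U_0$ identifies $\Gr^W_jH^j(U,\IC_p)$ with
\[\{f\in H^j(BT):\deg_\pi f\le e(\pi)\text{ for all }S_\pi\subseteq U\}.\]
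\end{lemma}
\begin{proof}
By the codimension bound for the complements of the sets $R_\pi$, each $S_\pi$ is simply connected and $H^j(S_\pi)=H^j(B(T/T_\pi))$ for $j\le2m$.
For the same reason, $\bar K$ agrees in degrees $\le2m$ with the direct image of $\Q_{U_0}$.
Call an object of $\cD(S_\pi)$ \emph{light} if it lies in $D^{\ge0}$ and its cohomology sheaf of degree $a$ has weights at most $a$, for all $a$.
The hypercohomology spectral sequence shows that $H^j(S_\pi,-)$ of a light object has weights at most $j$, for $j\le2m$.

We use induction on $k$, and then on the number of strata in $U$.
The case $U=U_0$ is clear.
Let $U'=U\cup S$, where $S=S_\pi$ is closed in $U'$ and is not the origin.
Let $G$ and $G_0$ be the restrictions to $S$ of the direct images of $\IC_p|_U$ and of $\Q_{U_0}$.
Put $A=\tau_{\le2m}\tau_{>2e(\pi)}G$, and define $A_0$ from $G_0$ in the same way.
For $j\le2m$ there is an exact sequence
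\begin{equation}\label{eq:les}
H^{j-1}(S,A)\to H^j(U',\IC_p)\to H^j(U,\IC_p)\to H^j(S,A).
\end{equation}

The transversal slice to $S$ is a toric model with $|\pi|<k$ vertices.
By induction, $A$ is light and the kernel of $\cH^aA\to\cH^aA_0$ has weights less than $a$.
As $A_0$ is light, so is the cone of $A\to A_0$.
Therefore $\Gr^W_jH^j(S,A)$ injects into $\Gr^W_jH^j(S,A_0)$.
By \eqref{eq:les}, the group $H^j(U',\IC_p)$ has weights at most $j$, and its part of weight $j$ is the kernel of
\[\Gr^W_jH^j(U,\IC_p)\hookrightarrow H^j(U_0)\to H^j(S,G_0)\to H^j(S,A_0).\]
The two middle groups are both $H^j(BT)$, and the map between them is the identity.
A splitting $T\simeq T_\pi\times T/T_\pi$ gives $[R_\pi/T]\simeq BT_\pi\times S$.
Under this splitting, the last map extracts the terms of degree greater than $e(\pi)$ in the variables of $\ft_\pi$.
Its kernel is given by $\deg_\pi f\le e(\pi)$.
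\end{proof}

\begin{theorem}[cf.\ Theorem \ref{main4}]\label{th:univ}
Let $\cL$ be a line bundle on $\overline M_{0,k+1}$, where $k\ge3$.
There are integers $n_1,\dots,n_k,m\ge1$ with the following property.
For all large $g$, there is a Goresky--MacPherson perversity $p$ such that the coefficient of $(uv)^m$ in $E((\IC_p)_V)$ equals $h^0(\overline M_{0,k+1},\cL)$.
Here $V$ is any sum of distinct stable bundles of degree zero and ranks $n_1,\dots,n_k$.
\end{theorem}
\begin{proof}
By Kapranov \cite{Kap}, the space $\overline M_{0,k+1}$ is the iterated blow-up of $\mathbb P(\ft)$ along the subspaces $\mathbb P(\ft_\pi)$, where $\pi$ consists of singletons and one block with between $3$ and $k-1$ elements.
Write $\cL=\mathcal O(aH-\sum_\pi a_\pi D_\pi)$, where $H$ is the hyperplane class and the $D_\pi$ are the exceptional divisors.
Put $a_\pi=0$ for all other partitions.
Then $h^0(\cL)$ is the dimension of the space $P$ of forms of degree $a$ on $\ft$ that satisfy $\deg_\pi f\le a-a_\pi$ for all $\pi$ with $|\pi|\ge2$.

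The functions $\omega(\pi)$ are distinct quadratic forms in the $n_i$.
Choose the $n_i$ so that any two of their values differ by more than $2\max_\pi|a-a_\pi|$.
For $|\pi|\ge2$, put
\[e(\pi)=\omega(\pi)+a-a_\pi .\]
These numbers are positive and increase with $\omega(\pi)$.
The largest one, which we call $m$, belongs to the discrete partition.
For large $N$, the codimensions $c(S_\pi)$ also increase with $\omega(\pi)$, with gaps greater than $2m$.
Hence there is a Goresky--MacPherson perversity with $p(c(S_\pi))=2e(\pi)$.

The stalk $(\IC_p)_V$ is $\tau_{\le2m}R\Gamma(Y\setminus\{0\},\IC_p)$.
By Lemma \ref{lm:poly}, weight $2m$ occurs in it only in degree $2m$.
The coefficient of $(uv)^m$ is therefore the dimension of the space $P'$ of forms of degree $m$ with $\deg_\pi f\le e(\pi)$ for all $\pi$ with $|\pi|\ge2$.
If $\{i,j\}$ is the only nontrivial block of $\pi$, then $e(\pi)=m-n_in_j$.
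So every element of $P'$ is divisible by
\[\Delta=\prod\nolimits_{i<j}(x_i-x_j)^{n_in_j}.\]
We have $\deg_\pi\Delta=\omega(\pi)$, and $\deg_\pi$ is additive on products.
Hence $P'=\Delta\cdot P$.
\end{proof}

\end{document}
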